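\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\Si}{\mathfrak S}
\newcommand{\Par}{\mathscr P}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\swr}{\wr_{\mathtt s}}
\newcommand{\sM}{\sim_{\mathrm{sMor}}}
\newcommand{\Mor}{\sim_{\mathrm{Mor}}}

\begin{document}

\title[RoCK blocks via Sergeev superalgebras]{RoCK blocks for double covers of symmetric groups via Sergeev superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleshchev and Livesey that a RoCK spin block of abelian defect is Morita superequivalent, up to a Clifford factor, to a twisted wreath product of a weight one block. We find a local algebra inside the Sergeev superalgebra, built from the ordinary principal block of $\Si_p$, and identify it with an idempotent truncation of the RoCK block using character values on one conjugacy class. The proof works over a complete discrete valuation ring.
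\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brou\'e's conjecture and RoCK blocks}
Brou\'e conjectured that a block with abelian defect group has the same derived category as its Brauer correspondent. For the symmetric groups $\Si_n$ this was proved in two stages. Chuang and Kessar \cite{CK} showed that certain blocks of weight $d<p$, now called RoCK blocks, are Morita equivalent to the principal block of $\Si_p\wr\Si_d$. Chuang and Rouquier \cite{CR} then connected all blocks of the same weight by derived equivalences. This paper concerns the spin version of the first stage.

\subsection{RoCK spin blocks}
Let $p=2\ell+1$ be an odd prime. Let $(\K,\cO,\F)$ be a $p$-modular system, with $\F$ algebraically closed and $\K$ sufficiently large. The spin representations of either double cover of $\Si_n$ are the modules over a twisted group superalgebra $\cT_n$, which we take over $\cO$. Its superblocks $B^{\rho,d}$ are indexed by the $\bar p$-cores $\rho$ and integers $d\geq0$ with $|\rho|+dp=n$. For $d>0$, the even part $B^{\rho,d}_{\bar0}$ is a block of the double cover of the alternating group.

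Let $h(\rho)$ be the number of parts of $\rho$. For $1\leq j\leq\ell$, let $\beta_j$ be the number of parts congruent to $j$ modulo $p$. As in \cite{KL1}, the core $\rho$ is \emph{$d$-Rouquier}, and $B^{\rho,d}$ is \emph{RoCK}, if
\[
\beta_1\geq d\qquad\text{and}\qquad \beta_j-\beta_{j-1}\geq d-1\quad(1<j\leq\ell).
\]
The remaining notation in the next theorem is recalled in \S\ref{SSSuper}.

\begin{TheoremA}[Kleshchev--Livesey]
Let $0<d<p$, let $\rho$ be a $d$-Rouquier $\bar p$-core, and put $R:=B^{\varnothing,1}\swr\cT_d$.
\begin{enumerate}
\item[(i)] If $|\rho|-h(\rho)$ is even, then $B^{\rho,d}\sM R$ and $B^{\rho,d}_{\bar0}\Mor R_{\bar0}$.
\item[(ii)] If $|\rho|-h(\rho)$ is odd, then $B^{\rho,d}\sM R\otimes\cC_1$, $B^{\rho,d}\Mor R_{\bar0}$ and $B^{\rho,d}_{\bar0}\Mor R$.
\end{enumerate}
\end{TheoremA}

Reducing to $\F$ gives \cite[Theorem D]{KL1} and its super form. Brou\'e's conjecture for RoCK spin blocks then follows from the description of Brauer correspondents in \cite[Theorem C]{KL1}. We do not reprove that description, nor the results of \cite{KL1} on graded algebras, $q$-deformations and weights $d\geq p$.

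The proof in \cite{KL1} passes to quiver Hecke superalgebras, and uses categorification, cuspidal systems and long diagrammatic computations. That approach was extended to all weights in \cite{K}. The work closest to ours is the second proof of Kleshchev and Livesey \cite{KL2}, which is group theoretic and gives the theorem over $\cO$; see also \cite{DH}. It compares $B^{\rho,d}$ with $B^{\rho,0}\otimes R$ directly. This involves Heller translates of bimodules in weight one, and then the construction and analysis of a bisupermodule with endopermutation source.

\subsection{Sergeev superalgebras}
We compare the block with a different local algebra. The Sergeev superalgebra $Y_n=\cC_n\rtimes\Si_n\cong\cT_n\otimes\cC_n$ contains the \emph{ordinary} symmetric group. Let $f$ be the principal block idempotent of $\cO\Si_p$, and let $\omega:=c_1\cdots c_p\in\cC_p$. Then $w\omega=\operatorname{sgn}(w)\omega w$ for $w\in\Si_p$. Hence $\omega$ commutes with $f$, and we have the superalgebra
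\[
Z:=(\cO\Si_p\oplus\omega\,\cO\Si_p)f\subseteq Y_p .
\]

\begin{TheoremB}
Let $\rho$ and $d$ be as in Theorem A, and let $n=|\rho|+dp$. There is an even full idempotent $i\in B^{\rho,d}\otimes\cC_{n+h(\rho)}$ such that
\[
i(B^{\rho,d}\otimes\cC_{n+h(\rho)})i\cong Z\swr\Si_d .
\]
\end{TheoremB}

The isomorphism is simply multiplication by $i$, so there are no relations to check. The idempotent is defined by a minimality condition, and the only issue is the rank of the truncation. For $d=1$ this is settled on the Brauer tree. For $d>1$, induction and $\Si_d$-symmetry leave very few possible constituents in the characters cut out by $i$. The Murnaghan--Nakayama rule at a product of $d$ disjoint $p$-cycles then determines their multiplicities. Theorem A follows because $Z\sM B^{\varnothing,1}\otimes\cC_1$.

Several ingredients are borrowed. The plan of embedding the local algebra and counting ranks is that of \cite{CK}, and our choice of $i$ is modelled on \cite{ALR}. Lemma~\ref{LSlide} adapts \cite[Lemma 4]{CK}, as is also done in \cite{KL1}, where the sum of squares \eqref{ESquares} is used too. In weight one we rely, like \cite{KL2}, on M\"uller's trees \cite{Mu} and Green's walk \cite{Gr}. The absence of projective summands there is a form of an observation of Linckelmann \cite{Li}. The two lemmas of Section~\ref{SCovers} are versions of results in \cite[Chapter 5]{KL1}. We include their proofs, and no result of \cite{KL1,KL2} is assumed.

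\section{Background material}

\subsection{Superalgebras}\label{SSSuper}
Put $I:=\{0,\dots,\ell\}$. We fix $\sqrt{-1},\sqrt2\in\cO$ and regard $\mathbb Q(\sqrt2)$ as a subfield of $\mathbb R$, with $\sqrt2>0$. A bar denotes reduction to $\F$. Tensor products of superalgebras, and the wreath products $B\swr\Si_d=B^{\otimes d}\rtimes\Si_d$, obey the sign rule. Modules and blocks are ungraded unless we say otherwise. The parity automorphism $a\mapsto(-1)^{|a|}a$ is denoted $\sigma$.

The Clifford superalgebra $\cC_n$ has odd anticommuting generators $c_1,\dots,c_n$ of square $1$. We write $\Mor$ for Morita equivalence, and $\sM$ for one induced by bisupermodules. The latter is compatible with tensor products. If $\eta\in B$ is an even idempotent which is \emph{full}, that is $B\eta B=B$, then $B\sM\eta B\eta$. In particular $\cC_2\sM\cO$. Moreover,
\begin{equation}\label{EEven}
B\otimes\cC_1\Mor B_{\bar0}\quad\text{if $B$ has an odd unit.}
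\end{equation}
Indeed, such a unit conjugates $\eta=(1+c_1)/2$ to $1-\eta$, and $\eta(B\otimes\cC_1)\eta\cong B_{\bar0}$.

The superalgebra $\cT_n$ has odd generators $t_1,\dots,t_{n-1}$, with $t_k^2=(t_kt_{k+1})^3=1$ and $t_kt_m=-t_mt_k$ for $|k-m|>1$. Write $a_m\in B^{\otimes d}$ for $a\in B$ placed in the $m$th factor. The twisted wreath product $B\swr\cT_d$ is generated by $B^{\otimes d}$ and $\cT_d$ subject to
\begin{equation}\label{ETwisted}
t_ka_k=a_{k+1}t_k,\quad t_ka_{k+1}=a_kt_k,\quad t_ka_m=(-1)^{|a|}a_mt_k\quad(m\neq k,k+1).
\end{equation}

Let $Y_n:=\cC_1\swr\Si_n$ and $s_k:=(k,k+1)$. We identify $\cT_n\otimes\cC_n$ with $Y_n$ by the isomorphism of Sergeev and Yamaguchi \cite[\S2.3]{WW}, which is the identity on $\cC_n$ and sends
\begin{equation}\label{ESergeev}
t_k\mapsto s_k(c_k-c_{k+1})/\sqrt{-2}.
\end{equation}

Let $\Sigma$ be the algebra $\cO\Si_pf$, graded by the sign of permutations. Rescale $\omega$ to an element $\omega'$ of square $1$. Send $c_1\mapsto\omega'$, and send $w\in\Si_p$ to $w$ if it is even and to $\sqrt{-1}\,\omega'w$ if it is odd. This gives a superalgebra isomorphism
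\begin{equation}\label{EZ}
\Sigma\otimes\cC_1\cong Z .
\end{equation}

\subsection{Characters}\label{SSChar}
Let $A=\cC_h\otimes Y_n$ with $h\geq0$. The simple $\K A$-supermodules $V_\la$ are labelled by the strict partitions $\la$ of $n$. If $h(\la)\equiv h\pmod2$, then $V_\la$ is simple as a module, and we let $\zeta_\la$ be its character. Otherwise $V_\la$ is the sum of two non-isomorphic simple modules exchanged by $\sigma$, and we let $\zeta_\la$ be its character divided by $\sqrt2$. These normalised characters are multiplicative under tensor products. By Wedderburn's theorem, for even $a,a'\in A$,
\begin{equation}\label{ETrace}
\operatorname{tr}(A\to A,\ y\mapsto aya')=\sum_\la\zeta_\la(a)\zeta_\la(a').
\end{equation}

For $h=0$, the value of $\zeta_\la$ on a permutation with odd cycle lengths $\nu_1,\nu_2,\dots$ is the coefficient of $2^{-h(\la)/2}Q_\la$ in $\prod_s2\mathsf p_{\nu_s}$; see \cite[\S3]{WW}. Here $Q_\la$ is the Schur $Q$-function and $\mathsf p_k$ is the power sum. Restriction to $(\cC_h\otimes Y_{n-p})\otimes Y_p$ is therefore governed by skew $Q$-functions \cite[III.8]{Mac}. We need three consequences. Write the restriction of $\zeta_\la$ as $\sum_\mu\zeta_\mu\otimes\zeta_{\la/\mu}$.
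\begin{enumerate}
\item[(C1)] $\zeta_{\la/\mu}=0$ unless $\mu\subseteq\la$.
\item[(C2)] If $\la$ is obtained by lengthening one non-zero row of $\mu$, then $\zeta_{\la/\mu}$ is the character of the basic spin module $\cC_p=Y_p\otimes_{\cO\Si_p}\cO$.
\item[(C3)] (Morris \cite{Mo}.) The value of $\zeta_{\la/\mu}$ on a $p$-cycle is zero unless $\mu$ is obtained from $\la$ by removing a $p$-bar. Suppose the removal replaces a part $a+p$ by $a\geq0$, and that $k$ parts lie strictly between $a$ and $a+p$. Then the value is $(-1)^k2$ if $a>0$, and $(-1)^k\sqrt2$ if $a=0$.
\end{enumerate}

Let $\Lambda^k$ be the character of $\Si_p$ labelled by the hook $(p-k,1^k)$. The hooks make up the principal block and have degrees prime to $p$. On a $p$-cycle $\Lambda^k$ has value $(-1)^k$, and the other irreducible characters vanish. For $j\in I$ define $\chi_j$, and its value $u_j$ on a $p$-cycle, by
\begin{align*}
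\chi_0&:=\sqrt2\,\Lambda^\ell,& u_0&=(-1)^\ell\sqrt2,\\
\chi_j&:=\Lambda^{\ell-j}+\Lambda^{\ell+j},& u_j&=(-1)^{\ell-j}2\qquad(j>0).
\end{align*}
Then $\sum_{j}\chi_j(1)^2=2\sum_k\Lambda^k(1)^2=\operatorname{rank}Z$.

\subsection{Rouquier cores}
Let $d\geq1$ and let $\rho$ be $d$-Rouquier, so that it is also $c$-Rouquier for $c\leq d$. Let $\Par(\rho,c)$ be the set of strict partitions with $\bar p$-core $\rho$ and weight $c$. The $\bar p$-quotient \cite{MY} identifies this set with the set of tuples of partitions $(\la^{(0)},\dots,\la^{(\ell)})$ of total size $c$ with $\la^{(0)}$ strict. For $c\leq d$ and $j\geq 1$ we have $|\la^{(j)}|\leq\beta_j$. So the parts of $\la$ are the numbers $p\la^{(0)}_s$ together with
\[
j+p(\la^{(j)}_s+\beta_j-s)\qquad(1\leq j\leq\ell,\ 1\leq s\leq\beta_j).
\]
Call $\al=(\al_0,\dots,\al_\ell)$, where $\al_j:=|\la^{(j)}|$, the \emph{profile} of $\la$. Let $\rho^j\in\Par(\rho,1)$ be the partition with $\al_j=1$.

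\begin{Lemma}\label{LSlide}
Let $\la\in\Par(\rho,d)$ and $\mu\in\Par(\rho,d-1)$ with $\mu\subseteq\la$. Then $\mu$ is obtained by removing one box from some component $\la^{(j)}$, and $\zeta_{\la/\mu}$ has value $u_j$ on a $p$-cycle.
\end{Lemma}

\begin{proof}
Count $0$ as a part of every partition, and put $\beta_0:=1$. Let $0\leq j<k\leq\ell$ and $s,t\geq0$. Suppose that a partition in $\Par(\rho,c)$, with $c\leq d$ and profile $\al$, has the part $j+sp$ but not the part $k+tp$. Then $s\leq\beta_j-1+\al_j$ and $t\geq\beta_k-\al_k$, so
\begin{equation}\label{EGap}
t-s\geq d-c .
\end{equation}

For $m\geq0$ put $\delta(m):=\#\{s\mid\la_s>m\}-\#\{s\mid\mu_s>m\}$. These integers are non-negative and sum to $p$. Let $a$ be minimal with $\delta(a)>0$. Then $a$ is a part of $\mu$, say $a=j+sp$ with $j\in I$. If $a>0$ it is not a part of $\la$.

Consider $m$ with $a<m<a+p$. If $m=k+sp$ with $j<k\leq\ell$, then $m$ is a part of $\mu$, by \eqref{EGap} for $\mu$. If $m=k+(s+1)p$ with $0\leq k<j$, then $m$ is not a part of $\la$, by \eqref{EGap} for $\la$. Any other $m$ is a part of neither. In all cases $\delta(m)\geq\delta(m-1)$. Hence $\delta$ is $1$ on $\{a,\dots,a+p-1\}$ and $0$ elsewhere. So $\mu$ is obtained from $\la$ by replacing $a+p$ with $a$, and exactly $\ell-j$ parts lie in between. Now apply (C3).
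\end{proof}

Let $K_\nu$ and $K'_\nu$ count the standard tableaux and the standard shifted tableaux of shape $\nu$. For $\la\in\Par(\rho,d)$ of profile $\al$, put
\[
m_\la:=2^{(\al_0-h(\la^{(0)}))/2}K'_{\la^{(0)}}K_{\la^{(1)}}\cdots K_{\la^{(\ell)}}>0 .
\]
Write $\al!:=\prod_j\al_j!$, $\binom d\al:=d!/\al!$ and $u^\al:=\prod_ju_j^{\al_j}$. The classical identities $\sum_{|\nu|=k}K_\nu^2=k!=\sum_{|\nu|=k}2^{k-h(\nu)}(K'_\nu)^2$ give
\begin{equation}\label{ESquares}
\sum_{\la\text{ of profile }\al}m_\la^2=\al!.
\end{equation}

\subsection{Blocks}
By Humphreys \cite{Hu}, the spin characters in $B^{\rho,d}$ are those labelled by $\Par(\rho,d)$. We use three further results. Let $\mathsf T$ be the Brauer tree which is a line with vertices $0,1,\dots,\ell$, the vertex $0$ being exceptional of multiplicity $2$. Its edge $j$ joins $j-1$ and $j$.
\begin{enumerate}
\item[(B1)] (M\"uller \cite[Theorem 4.4]{Mu}.) Let $\rho$ be empty or $1$-Rouquier. If $|\rho|-h(\rho)$ is even, then the tree of $B^{\rho,1}$ is a line with $p$ vertices, none exceptional, and the tree of $B^{\rho,1}_{\bar0}$ is $\mathsf T$. If it is odd, the two trees are interchanged. The vertex $0$ of $\mathsf T$ belongs to the partition with a part $p$. For $1$-Rouquier $\rho$, the vertex $j$ belongs to $\rho^j$.
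\item[(B2)] (Green correspondence \cite{Gr}, \cite[\S17]{Al}.) Let $b$ be a block of $\F G$ with defect group $P$ of order $p$. Let $N_G(P)\leq G'\leq G$, and let $b'$ be the Brauer correspondent of $b$ in $G'$. Then $M\mapsto b'M$ induces an equivalence between the stable categories of $\F Gb$ and $\F G'b'$. (The case $G'=N_G(P)$, applied to both groups, gives the general case.)
\item[(B3)] (Brou\'e \cite[Th\'eor\`eme 0.2]{Br}.) Let $B,B'$ be sums of blocks of finite groups over $\cO$, and let $X$ be a $(B,B')$-bimodule which is projective on each side. If $\K\otimes X$ induces a Morita equivalence, then so does $X$.
\end{enumerate}

\section{RoCK blocks of Sergeev superalgebras}

\subsection{Setting up}
Fix $0<d<p$ and a $d$-Rouquier core $\rho$. Put $h:=h(\rho)$ and $n:=|\rho|+dp$. For $0\leq c\leq d$ let
\[
A_c:=\cC_h\otimes Y_{|\rho|+cp},
\]
so that $A_0\subseteq\dots\subseteq A_d=:A$. Let $b_c\in A_c$ be the identity of $B^{\rho,c}$. Thus $Ab_d\cong B^{\rho,d}\otimes\cC_{n+h}$. The permutations, the Clifford generators and $-1$ generate a finite group $G_c\leq A_c^\times$, and $A_c$ is a direct factor of $\cO G_c$.

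The factor $\cC_h$ is there to make $V_\rho$ simple as a module. So $A_0b_0$ is a block of defect zero, and is the endomorphism superalgebra of a graded lattice in $V_\rho$. Fix an even idempotent $e\in A_0b_0$ of rank one. Then $eA_0e=\cO e$ and $\zeta_\rho(e)=1$.

Divide the last $dp$ letters into $d$ consecutive sets of size $p$. This embeds $Y_p\swr\Si_d$ in $A$, and the image commutes with $e$. Inside it we have:
\begin{itemize}
\item the group $H:=\Si_p^{\times d}$;
\item the group $N$ generated by $-1$, $H$, $\Si_d$ and the copies $\omega_1,\dots,\omega_d$ of $\omega$;
\item the algebra $W:=Z\swr\Si_d$, a direct factor of $\cO N$ with identity $1_W=f^{\otimes d}$;
\item the element $x:=x_1\cdots x_d\in H$, where $x_k$ is the $k$th copy of the cycle $(1,2,\dots,p)$.
\end{itemize}
Note that $x$ commutes with $\Si_d$ and with every $\omega_k$. Put $P:=\langle x\rangle$.

For a strict partition $\la$ of $n$ put $v_\la:=\zeta_\la(ex)$. Apply (C3) $d$ times. If $\la\notin\Par(\rho,d)$ we get $v_\la=0$. If $\la\in\Par(\rho,d)$ has profile $\al$, then Lemma~\ref{LSlide} shows that we are summing over the $\binom d\al K'_{\la^{(0)}}\prod_{j>0}K_{\la^{(j)}}$ ways of dismantling the quotient box by box. A step in component $j$ has sign $(-1)^{\ell-j}$. Its absolute value is $2$, except for the $h(\la^{(0)})$ steps which delete a part, where it is $\sqrt2$.\footnote{Thus the value $u_j$ in Lemma~\ref{LSlide} is to be read, as (C3) dictates, with an extra factor $\sqrt2$ when $j=0$ and $h(\mu)=h(\la)$.} Therefore
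\begin{equation}\label{EV}
v_\la=\binom d\al u^\al m_\la\neq0 .
\end{equation}

\subsection{The idempotent $i$}
Let $\cI:=\{\sum_{k=0}^{p-1}x^kax^{-k}\mid a\in A\}$. This is an ideal of the centraliser of $x$ in $A$.

\begin{Lemma}\label{LTraceIdeal}
Let $\eta\in A$ be an even idempotent commuting with $x$. Then $\eta\in\cI$ if and only if $\zeta_\la(\eta x)=0$ for all $\la$. In this case $\eta M$ is projective over $P$, for every $A$-lattice or $\bar A$-module $M$.
\end{Lemma}

\begin{proof}
If $\eta\in\cI$, then $\eta M$ is projective over $P$ by Higman's criterion, and so $\zeta_\la(\eta x)=0$. For the converse, let $P$ act on $\eta A\eta$ by conjugation. This lattice is a summand of a permutation lattice, so it is a sum of trivial and free lattices. The trace of $x$ on it is $\sum_\la\zeta_\la(\eta x)\zeta_\la(\eta x^{-1})=0$, by \eqref{ETrace}. Hence it is free, and its fixed point $\eta$ lies in $\cI$.
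\end{proof}

Put $e':=eb_d1_W$. Then $e-e'\in\cI$ by the lemma, because $v_\la=0$ outside the block and non-hook characters of $\Si_p$ vanish on $p$-cycles. So we may make the following choice.

\medskip
\emph{Among the even idempotents $i\in e'Ae'$ which commute with $N$ and satisfy $e-i\in\cI$, fix one for which $Ai$ has minimal rank.}
\medskip

Let $E$ be the centraliser of $H$ in $iAi$, and $J(E)$ its Jacobson radical.

\begin{Lemma}\label{LRadical}
We have $E\cap\cI\subseteq J(E)$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of $A$ generated by $\sigma$ and by conjugation with $\Si_d$ and the $\omega_k$. Its order divides $2^{d+1}d!$, so it is prime to $p$. It fixes $x$ and $i$, and it preserves $E$ and the ideal $E\cap\cI$ of $E$. Suppose the image of this ideal in $E/J(E)$ is non-zero. The identity element of the image is then a non-zero $\Gamma$-fixed idempotent. By averaging, it has a $\Gamma$-fixed preimage $a\in E\cap\cI$. Lifting idempotents in $\cO[a]$ gives a non-zero idempotent $\eta\in a\cO[a]$. Now $\eta$ is even, commutes with $N$ and lies in $\cI$. So $i-\eta$ contradicts the choice of $i$.
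\end{proof}

\begin{Lemma}\label{LSplit}
The superalgebra homomorphism $W\to iAi$, $a\mapsto ai$, is a split injection of $\cO$-modules.
\end{Lemma}

\begin{proof}
Let $A'\subseteq A$ be the span of the subgroup $G_0N$. Let $\pi:A\to A'$ be the $A'$-bimodule projection which kills the other elements of $G_d$. Since $e1_WA'e1_W=eW\cong W$, we have $\pi(i)=ez$ with $z$ central in $W$. Then $\pi(ai)=eaz$ for $a\in W$, so it suffices to show that $z$ is a unit.

Apply $\pi$ to $e-i\in\cI$ and multiply by $e1_W$ on both sides. This gives $1_W-z=\sum_kx^kyx^{-k}$ for some $y\in W$. If $1_W-z$ acts as the scalar $\gamma$ on a simple $\K W$-module $U$, then $\gamma\dim U=p\operatorname{tr}_U(y)\in p\cO$. Now $\pm H$ is normal in $N$ of index prime to $p$, and hook degrees are prime to $p$. So $p\nmid\dim U$ by Clifford theory, and $\gamma\in p\cO$. Thus all eigenvalues of $z$ on $W$ are units.
\end{proof}

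For $\la\in\Par(\rho,d)$, define a class function on $H$ by $\varphi_\la(g):=\zeta_\la(ig)$. It is a positive multiple of the character of $iV_\la$.

\begin{Lemma}\label{LTwo}
We have
\[
\text{\rm(i)}\ \ \varphi_\la(x)=v_\la,\qquad\qquad
\text{\rm(ii)}\ \sum_{\la\in\Par(\rho,d)}v_\la\varphi_\la=d!\,\Big(\sum_{j\in I}u_j\chi_j\Big)^{\otimes d}.
\]
\end{Lemma}

\begin{proof}
Part (i) is Lemma~\ref{LTraceIdeal} for $e-i$. By (i), \eqref{EV} and \eqref{ESquares}, the left side of (ii) takes the value $\sum_\al\binom d\al^2\al!\,(u^\al)^2=d!(\sum_ju_j^2)^d$ at $x$. So does the right side.

Now suppose that $g\in H$ is not conjugate to $x$ in $H$. The right side vanishes at $g$, because $\sum_ju_j\chi_j=2\sum_k(-1)^k\Lambda^k$ is supported on $p$-cycles. By \eqref{ETrace}, the left side at $g$ is the trace of $\theta:a\mapsto xag$ on $Ai$. The $p$-part $g_p$ of $g$ has fewer than $d$ cycles of length $p$, so $xwg_p\neq w$ for all $w\in\Si_n$. Thus the $p$-part of $\theta$ permutes the summands of $A=\bigoplus_w\cC_{h+n}w$ freely. Hence $A$, and with it $Ai$, is projective over $\cO\langle\theta\rangle$. As $\theta$ is $p$-singular, its trace on $Ai$ is zero.
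\end{proof}

\subsection{The case $d=1$}

\begin{Proposition}\label{POne}
If $d=1$, then $\varphi_{\rho^j}=\chi_j$ for all $j\in I$.
\end{Proposition}

\begin{proof}
By (B1) and \eqref{EEven}, the blocks $Ab_1$ and $B^{\varnothing,1}\otimes\cC_p\subseteq Y_p$ have tree $\mathsf T$. So does $Z$, which by \eqref{EZ} and \eqref{EEven} is Morita equivalent to the principal block of the alternating group of degree $p$. The vertex $j$ of the tree of $Z$ carries the $\K Z$-module $U_j$ induced from $\Lambda^{\ell-j}$, whose character on $\Si_p$ is $\Lambda^{\ell-j}+\Lambda^{\ell+j}$. In the three blocks, the sums of the two exceptional modules are $V_{\rho^0}$, $\K\cC_p$ and $U_0$ respectively. Let $L_j$ and $D_j$ be the simple modules of $\bar Ab_1$ and $\bar Z$ on the edge $j$.

The group $G_0N$ contains $N_{G_1}(P)$. Its block $A_0b_0\otimes Z$ is Morita equivalent to $Z$ via $e$. Both this block and $Ab_1$ have defect one. The Brauer homomorphism at $P$ does not kill $b_0fb_1$, since otherwise $\zeta_\la(e'x)=v_\la$ would vanish on $\Par(\rho,1)$. So the two blocks are Brauer correspondents with defect group $P$. By (B2), the exact functor $M\mapsto efM$ induces a stable equivalence from $\bar Ab_1$ to $\bar Z$. Write $\simeq$ for stable isomorphism.

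\emph{Step 1: $efL_\ell\simeq D_\ell$.} The group $P$ permutes freely, up to sign, the monomials of $\cC_p$ other than $1$ and $\omega$. Their span is stable under $\Si_p$ and $\omega$. Hence $f\bar\cC_p\simeq\F1\oplus\F\omega=D_\ell$.

By (C2), the $\bar Y_p$-module $eL_\ell$ has the same composition factors as $\bar\cC_p$. These are two copies of the simple module $S$ on the edge $1$. Neither module is $S\oplus S$, since $efL_\ell$ and $f\bar\cC_p$ are both non-zero and indecomposable in the stable category. The tree shows that $\operatorname{Ext}^1(S,S)$ is one-dimensional. So $eL_\ell\cong\bar\cC_p$, which proves Step 1.

\emph{Step 2: $efL_j\simeq D_j$ for all $j$.} For $1\leq j<\ell$, the structure of the projective modules of a line gives exact sequences
\[
0\to L_{j+1}\to\Omega^{\ell-j}L_\ell\to L_j\to0,\qquad
0\to D_{j+1}\to\Omega^{\ell-j}D_\ell\to D_j\to0,
\]
with uniserial non-projective middle terms. The first inclusion is non-zero in the stable category. By Step 1 and downward induction, our functor takes it to a non-zero map $D_{j+1}\to\Omega^{\ell-j}D_\ell$. This must be a multiple of the second inclusion. Taking cones gives $efL_j\simeq D_j$.

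\emph{Step 3: $iL_j\cong D_j$.} As $ef-i\in\cI$, the module $(ef-i)L_j$ is projective over $P$, hence over $\bar Z$. So $iL_j\simeq D_j$. Suppose that $iL_j$ has a non-zero projective summand. By Higman's criterion, the projection onto it has the form $\sum_{g\in\Si_p}g\psi g^{-1}$ with $\psi\in\operatorname{End}_\F(iL_j)$. Since $L_j$ is simple, $\psi$ is induced by some $a\in iAi$. But $\sum_ggag^{-1}$ lies in $E\cap\cI$, so it acts nilpotently by Lemma~\ref{LRadical}. This is a contradiction.

By Step 3, the characters of $\Si_p$ on $iV_{\rho^j}$ and $U_j$ agree on $p$-regular elements. On $x$ both have value $(-1)^{\ell-j}2$, by Lemma~\ref{LTwo}(i) and \eqref{EV}. So they are equal. Dividing by $\sqrt2$ when $j=0$ gives the result.
\end{proof}

\subsection{The general case}
For a word $\bj=j_1\cdots j_d\in I^d$, put $\chi_{\bj}:=\chi_{j_1}\otimes\dots\otimes\chi_{j_d}$. The \emph{profile} of $\bj$ records the number of occurrences of each letter.

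\begin{Proposition}\label{PChar}
If $\la\in\Par(\rho,d)$ has profile $\al$, then
\[
\varphi_\la=m_\la\sum_{\bj\text{ of profile }\al}\chi_{\bj}.
\]
\end{Proposition}

\begin{proof}
We use induction on $d$, and by Proposition~\ref{POne} we may assume $d\geq2$. Since $iV_\la$ is a $W$-module, its character on $H$ is a sum of products of hook characters. This character is invariant under $\Si_d$. Conjugating by $\omega_k$ shows that it is also invariant under tensoring any factor with the sign. So
\[
\varphi_\la=\sum_{\bj\in I^d}n_{\la,\bj}\,\chi_{\bj},
\]
where $n_{\la,\bj}\geq0$ depends only on $\la$ and the profile of $\bj$. Let $n_\la$ be its value when $\bj$ has the same profile as $\la$. We first claim:
\begin{equation}\label{ESupport}
\parbox{0.8\textwidth}{if $\la$ has profile $\al$ and $n_{\la,\bj}\neq0$, then either $\bj$ has profile $\al$, or $\bj$ is a constant word $k^d$ with $\al_k=d-1$.}
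\end{equation}

Let $i'\in A_{d-1}$ be the idempotent chosen for weight $d-1$. It commutes with $H$. Also $e-i'\in\cI$, because $x_d$ centralises $A_{d-1}$. Hence $i-ii'i=i(e-i')i\in E\cap\cI$, and $ii'i$ is a unit of $E$ by Lemma~\ref{LRadical}. So multiplication by $i'$ embeds the $\K H$-module $iV_\la$ in $i'V_\la$.

By (C1), the restriction of $i'V_\la$ to $\Si_p^{\times(d-1)}$ is a sum of modules $i'V_\mu$ with $\mu\in\Par(\rho,d-1)$ and $\mu\subseteq\la$. Suppose $n_{\la,\bj}\neq0$. By induction and Lemma~\ref{LSlide}, deleting the last letter of $\bj$ leaves a word in which each letter $k$ occurs at most $\al_k$ times. By symmetry the same is true whichever letter is deleted. If $\bj$ does not have profile $\al$, then some $k$ occurs in $\bj$ more than $\al_k$ times. Then $\bj$ can have no other letter, and $\al_k=d-1$. This proves \eqref{ESupport}.

Now fix $\al$, and put $X:=\{k\in I\mid\al_k=d-1\}$. For $\la$ of profile $\al$, Lemma~\ref{LTwo}(i), \eqref{EV} and \eqref{ESupport} give
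\begin{equation}\label{EDefect}
\binom d\al u^\al(m_\la-n_\la)=\sum_{k\in X}n_{\la,k^d}\,u_k^d .
\end{equation}
If $X$ is empty, we are done. Otherwise a word $\bj$ of profile $\al$ is not constant. By \eqref{ESupport}, $\chi_{\bj}$ then occurs in $\varphi_\la$ only when $\la$ has profile $\al$. Comparing its coefficients in Lemma~\ref{LTwo}(ii) gives $\sum_\la v_\la n_\la=d!\,u^\al$, summed over $\la$ of profile $\al$. By \eqref{EV} and \eqref{ESquares}, this says that
\[
\sum_\la m_\la n_\la=\al!=\sum_\la m_\la^2 .
\]
Multiply \eqref{EDefect} by $m_\la$ and sum over $\la$. We get
\[
\sum_\la\sum_{k\in X}m_\la\,n_{\la,k^d}\,u_k^d=0 .
\]
The numbers $u_k^d$ with $k\in X$ are non-zero and have the same sign: if $d>2$ there is only one of them, and if $d=2$ they are squares. Hence every $n_{\la,k^d}$ in the sum is zero, and \eqref{EDefect} gives $n_\la=m_\la$.
\end{proof}

\begin{proof}[Proof of Theorem B]
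By \eqref{ETrace}, Proposition~\ref{PChar} and \eqref{ESquares},
\[
\operatorname{rank}iAi=\sum_\la\varphi_\la(1)^2=\sum_\al\binom d\al^2\al!\prod_{j\in I}\chi_j(1)^{2\al_j}=d!\,(\operatorname{rank}Z)^d=\operatorname{rank}W .
\]
So the map $W\to iAi$ of Lemma~\ref{LSplit} is an isomorphism. The $(Ab_d,W)$-bimodule $Ai$ is a summand of $\cO G_d$, so it is projective on each side. Since $i$ is even and $iV_\la\neq0$ for all $\la\in\Par(\rho,d)$, this bimodule induces a Morita equivalence over $\K$. By (B3) it induces one over $\cO$, and so $AiA=Ab_d$.
\end{proof}

\section{RoCK blocks of double covers}\label{SCovers}

\subsection{The superblock $B^{\varnothing,1}$}

\begin{Lemma}\label{LBasic}
There are even full idempotents $\eta\in\Sigma$ and $\eta'\in B^{\varnothing,1}$ such that $\eta\Sigma\eta\cong\eta'B^{\varnothing,1}\eta'$ as superalgebras.
\end{Lemma}

\begin{proof}
Let $B$ be either superalgebra. Its Brauer tree is a line with vertices $0,\dots,2\ell$, none exceptional; for $B^{\varnothing,1}$ this is (B1). The automorphism $\sigma$ moves some character, so it reverses the line. Let $\varepsilon_k\in\K B$ be the central idempotent of the vertex $k$, and let the edge $k$ join $k-1$ and $k$.

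In $B/J(B)$ choose a primitive idempotent $\tilde e_k$ for each edge, with $\sigma(\tilde e_k)=\tilde e_{p-k}$. For $1\leq k\leq\ell$, lift the elements $\tilde e_k+\tilde e_{p-k}$ to orthogonal even idempotents $\eta_k$. Lift $\tilde e_k-\tilde e_{p-k}$ to an odd element $y_k\in\eta_kB\eta_k$. Replacing $y_k$ by $y_k(y_k^2)^{-1/2}$, defined by the binomial series, we may assume that $y_k^2=\eta_k$. Then $e_k:=(\eta_k+y_k)/2$ and $e_{p-k}:=(\eta_k-y_k)/2$ are primitive idempotents exchanged by $\sigma$. The idempotent $\eta:=\sum_k\eta_k$ is even and full.

For $1\leq k<2\ell$, the lattices $e_kBe_{k+1}$ and $e_{k+1}Be_k$ have rank one and lie in $\K B\varepsilon_k$. They are dual under the standard symmetrising form, which is a combination of the irreducible characters with coefficients in $p^{-1}\cO^\times$. So any generators $a_k,a_k^*$ of them satisfy $a_ka_k^*\in p\,\cO^\times e_k\varepsilon_k$. After rescaling,
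\[
a_ka_k^*=p\,e_k\varepsilon_k,\qquad a_k^*a_k=p\,e_{k+1}\varepsilon_k .
\]
We can also arrange that $\sigma(a_k)=a^*_{2\ell-k}$ for all $k$. Indeed, this formula defines the generators for $k>\ell$ from those for $k<\ell$. For $k=\ell$ we take $a_\ell^*=\sigma(a_\ell)$ and rescale by the square root of a unit.

The order $e_kBe_k$ has rank two and contains $e_k$ and $p\,e_k\varepsilon_k$. It is spanned by these, because the form takes values in $\cO$ on it. Also $e_kBe_m=0$ for $|k-m|>1$. So $\eta B\eta$ has a basis consisting of the $e_k$, $p\,e_k\varepsilon_k$, $a_k$ and $a_k^*$. Neither its multiplication table nor the action of $\sigma$ on it depends on the choice of $B$.
\end{proof}

\subsection{Local description of RoCK blocks}

\begin{Lemma}\label{LWreath}
For a superalgebra $B$ which is free of finite rank over $\cO$, we have $(B\otimes\cC_1)\swr\Si_d\cong(B\swr\cT_d)\otimes\cC_d$.
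\end{Lemma}

\begin{proof}
The left side is generated by $B^{\otimes d}$ and $Y_d=\cT_d\otimes\cC_d$, and $\cC_d$ supercommutes with $B^{\otimes d}$. By \eqref{ESergeev}, we have $t_ka_m=(-1)^{|a|}a_{s_k(m)}t_k$ there. Hence the elements $(-1)^{m|a|}a_m$ satisfy \eqref{ETwisted}. We obtain a surjection from the right side to the left. It is bijective, since the right side is spanned by $2^dd!(\operatorname{rank}B)^d$ elements.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\eta$ is an even full idempotent of $B$, then $\eta^{\otimes d}$ is one of $B\swr\Si_d$, with truncation $(\eta B\eta)\swr\Si_d$. So Theorem B, \eqref{EZ} and Lemmas~\ref{LBasic} and \ref{LWreath} give
\[
B^{\rho,d}\otimes\cC_{n+h}\sM(\Sigma\otimes\cC_1)\swr\Si_d\sM(B^{\varnothing,1}\otimes\cC_1)\swr\Si_d\cong R\otimes\cC_d .
\]
Tensor with $\cC_{n+h}$. Since $\cC_2\sM\cO$ and $d+n+h\equiv|\rho|-h\pmod2$, we get
\[
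B^{\rho,d}\sM R\otimes\cC_{|\rho|-h},\qquad B^{\rho,d}\otimes\cC_1\sM R\otimes\cC_{|\rho|-h+1}.
\]
Both $B^{\rho,d}$ and $R$ have odd units, so the remaining statements follow from \eqref{EEven}.
\end{proof}

\end{document}
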